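\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\sO}{\mathcal{O}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sk}{\mathbf{k}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\length}{\operatorname{length}}

\title[Surfaces on the Severi line]{Surfaces on the Severi line:\\ a short proof in all characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a minimal surface of general type and maximal Albanese dimension. Gu, Sun and Zhou showed that, in every characteristic, $K_X^2=4\chi(\sO_X)$ holds exactly when the canonical model of $X$ is a flat double cover of an Abelian surface. We give a short proof which treats all characteristics at once. One application of Riemann--Roch on an \'etale cover of $X$ yields the Severi inequality with a remainder term, and this term detects the degree of the Albanese morphism. Lech's inequality then takes care of the singularities of the double cover.
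\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a minimal surface of general type over an algebraically closed field $\sk$, let $a:X\to A:=\mathrm{Alb}_X$ be its Albanese morphism and put $q:=\dim A$. We assume throughout that $X$ has maximal Albanese dimension, that is, $\dim a(X)=2$. The basic constraint on the invariants of $X$ goes back to Severi. Over $\mathbb{C}$ it was established by Manetti \cite{Man} when $K_X$ is ample and by Pardini \cite{Par} in general. Yuan and Zhang \cite{YZ} removed the restriction on the characteristic.

\begin{thm}[Severi inequality; Pardini, Yuan--Zhang]\label{thm:severi}
One has $K_X^2\ge 4\chi(\sO_X)$.
\end{thm}

\begin{defn}
We say that $X$ lies on the Severi line when $K_X^2=4\chi(\sO_X)$.
\end{defn}

A description of these surfaces was conjectured in \cite{Man}. It was proved in characteristic zero by Barja--Pardini--Stoppino \cite{BPS1} and by Lu--Zuo \cite{LZ}, and in general by Gu--Sun--Zhou \cite{GSZ}. Our purpose is to give a short proof of the general statement.

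\begin{thm}[Gu--Sun--Zhou; see Corollary~\ref{cor:degree} and Section~\ref{sec:double}]\label{thm:main}
Let the characteristic of $\sk$ be arbitrary. The following are equivalent:
\begin{enumerate}
\item $X$ lies on the Severi line;
\item the canonical model $X_\can$ is a flat double cover of an Abelian surface.
\end{enumerate}
\end{thm}

The proof in \cite{GSZ}, which builds on \cite{LZ}, has three stages. Refined slope inequalities for fibrations on Pardini's \'etale covers $X_n\to X$ produce rational double covers $X_n\dashrightarrow Z_n$. These are made to descend to $X$. Finally, the resulting double cover is analysed through its canonical resolution. In characteristic $2$ the last two stages need separate arguments, involving foliations, a genus change formula and regular models of wild quotients. Over $\mathbb{C}$ there is another proof in \cite{BPS3}, by means of the continuous rank function and the eventual map of \cite{BPS2}. It too first produces a map of degree $2$, using a bound of Castelnuovo type.

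We keep Pardini's covers, but we do not construct any double cover or fibration. Instead we read off $q$ and $\deg a$ from the following inequality.

\begin{thm}\label{thm:remainder}
Let $L$ be a very ample line bundle on $A$ such that $L_X:=a^*L$ has $L_X^2\ge4$. For all sufficiently large integers $n$ invertible in $\sk$,
\begin{equation}\label{eq:remainder}
n^2\bigl(K_X^2-4\chi(\sO_X)\bigr)\ \ge\ L_X^2-2K_X\cdot L_X-4n^{2-q}\,h^0(A,L).
\end{equation}
\end{thm}

This contains Theorem~\ref{thm:severi}. Moreover, unless $q=2$ and $\deg a=2$, the right hand side is positive once $L$ is ample enough and $n$ is large.

To prove \eqref{eq:remainder}, we take a curve $C\subset X_n$ cut out by a member of $|L|$ and apply Riemann--Roch to $D=K_{X_n}-nC$. The term $h^0(D)$ is bounded by Clifford's theorem in {\bf Section~\ref{sec:clifford}}. The term $h^2(D)=h^0(nC)$ is computed exactly in {\bf Section~\ref{sec:severi}}. In {\bf Section~\ref{sec:double}} we compare $X$ with the Stein factorization of $a$ by counting colengths, so that no resolution is needed and it does not matter whether $a$ is separable. {\bf Section~\ref{sec:pre}} collects two known lemmas, with proofs.

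Several ingredients come from earlier work. The bound for $h^0(D)$ is a variant, without a fibration, of the relative Noether inequality of \cite{YZ}. Inequalities of Severi type for divisors smaller than $K_X$ are due to Barja \cite{Bar}, and the classes $K_X-tL_X$ are central in \cite{BPS2,BPS3}. The value of $h^0(nC)$ is in essence an instance of the Fourier--Mukai transformation formula of Jiang and Pareschi \cite{JP}, who work out the analogue for a curve in its Jacobian; the use of Serre vanishing in such computations goes back to Hacon \cite{Hac}. As far as we know, two points are new: that the term $h^2(D)$ by itself forces $a$ to be a double cover, and that Lech's inequality can replace the canonical resolution. No result of \cite{GSZ} is assumed. In particular, the inequality with the constant $c(X,L)$, through which Theorem~\ref{thm:main} is reached there, is neither used nor reproved.

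\medskip
{\bf Conventions:}
\begin{enumerate}
\item A flat double cover is a finite flat morphism of degree $2$, separable or not. Numerical equivalence is written $\equiv$, and $p_1,p_2$ are the projections of a product.
\item $\widehat A$ is the dual of $A$. By the construction of the Albanese variety, $a^*$ identifies $\widehat A$ with $(\Pic^0_X)_{\mathrm{red}}$. In particular $a^*:\widehat A\to\Pic_X$ is a closed immersion.
\item $X_\can:=\mathrm{Proj}\bigoplus_{m\ge0}H^0(X,\omega_X^{\otimes m})$. Recall (cf.\ \cite{Bad}) that $X\to X_\can$ contracts only rational curves, that $X_\can$ has only rational double points, and that $\omega_{X_\can}$ is an ample line bundle pulling back to $\omega_X$. So $X$ and $X_\can$ have the same $K^2$ and $\chi(\sO)$.
\end{enumerate}

\section{Preliminaries}\label{sec:pre}

\subsection{Integral hyperplane sections}
The following form of Bertini's theorem also appears in \cite[\S2.1]{GSZ}.

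\begin{lem}\label{lem:bertini}
Let $S$ be a smooth projective surface and $\varphi:S\to\mathbb{P}^r$ a morphism with $\dim\varphi(S)=2$ whose differential is not identically zero. Then $\varphi^*H$ is an integral curve for a general hyperplane $H$.
\end{lem}

\begin{proof}
Since $\dim \varphi(S)\ge2$, the divisor $\varphi^*H$ is irreducible by Bertini's irreducibility theorem \cite[Thm.~I.6.10]{Jou}. It remains to find a smooth point on it. Choose $x_0$ with $\mathrm{d}\varphi_{x_0}\ne0$, and a hyperplane $H_0$ through $\varphi(x_0)$ not containing the image of $\mathrm{d}\varphi_{x_0}$. Then $\varphi^*H_0$ is a smooth curve near $x_0$. So the projection from the smooth $(r+1)$-fold $\{(x,H)\mid\varphi(x)\in H\}$ to $(\mathbb{P}^r)^*$ is smooth at $(x_0,H_0)$, and its smooth locus meets the general fibre.
\end{proof}

\subsection{Lech's inequality}
We need the strict form, in dimension two, of Lech's inequality between multiplicity and colength \cite{Lech}. We recall the usual proof by monomial ideals.

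\begin{lem}\label{lem:lech}
Let $I\subset\sk[[x,y]]$ be an ideal of finite colength $\ell\ge1$. Then the colength of $I^m$ is at most $(\ell-\frac12)m^2+O(m)$.
\end{lem}

\begin{proof}
As $I$ contains a power of $(x,y)$, we may work in $\sk[x,y]$. Taking initial ideals for a monomial order preserves colength, and $\mathrm{in}(I)^m\subseteq\mathrm{in}(I^m)$. So we may assume that $I$ is generated by monomials, with exponents $v_1,\dots,v_s$ in the quadrant $Q=\mathbb{R}_{\ge0}^2$. Let $\Sigma=\bigcup_i(v_i+Q)$ and let $\Delta$ be its convex hull.

The set $Q\setminus\Sigma$ consists of $\ell$ unit squares, one for each monomial outside $I$. If $x^by^c$ is such a monomial of largest degree, the three corners of its square other than $(b,c)$ lie in $\Sigma$, so half of this square lies in $\Delta$. Hence $Q\setminus\Delta$ has area at most $\ell-\frac12$.

A lattice point of $(m+s)\Delta$ lies in $\sum c_iv_i+Q$ for some real numbers $c_i\ge0$ with sum $m+s$. Since $\sum\lfloor c_i\rfloor\ge m$, it is the exponent of a monomial of $I^m$. So the colength of $I^m$ is at most the number of lattice points in the polygon $(m+s)(Q\setminus\Delta)$, and the lemma follows.
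\end{proof}

\section{A Clifford type inequality on surfaces}\label{sec:clifford}

Let $S$ be a smooth projective surface and $C\subset S$ an integral curve of arithmetic genus $g$.

\begin{thm}\label{thm:clifford}
Suppose $C^2\ge4$. Then every nef divisor $D$ on $S$ with $D\cdot C\le K_S\cdot C$ satisfies
$$4h^0(S,D)\le(D+C)^2.$$
\end{thm}

Since $C$ may be singular, let us first recall why Clifford's inequality holds on it.

\begin{lem}[Clifford]\label{lem:clifford}
If $N$ is a line bundle on $C$ of degree $d$ with $0\le d\le2g-2$, then $2h^0(N)\le d+2$.
\end{lem}

\begin{proof}
We have $h^0(N)-h^1(N)=d+1-g$, so the claim is clear if $h^0(N)=0$ or $h^1(N)=0$. Otherwise, as $C$ is integral, multiplication of sections defines a morphism $|N|\times|\omega_C\otimes N^{-1}|\to|\omega_C|$. It is finite, because it pulls $\sO(1)$ back to the ample bundle $\sO(1,1)$. Thus $h^0(N)+h^1(N)\le g+1$, and we add the two relations.
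\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clifford}]
Note that $C$ is nef. We argue by induction on $D\cdot C\ge0$, and first show that $4h^0(D-C)\le D^2$. This is clear if $|D-C|$ is empty, as it is when $D\cdot C=0$. Otherwise write $|D-C|=|M|+Z$, where $Z\ge0$ is the fixed part. The moving part $M$ (possibly zero) is nef, and $M\cdot C\le D\cdot C-C^2<D\cdot C$. By induction, and since $D+M+C$ is nef,
$$4h^0(D-C)=4h^0(M)\le(M+C)^2=D^2-Z\cdot(D+M+C)\le D^2.$$
Now $0\le D\cdot C\le K_S\cdot C\le 2g-2$, so Lemma~\ref{lem:clifford} gives
\[4h^0(D)\le4h^0(D-C)+4h^0(D|_C)\le D^2+2D\cdot C+4\le(D+C)^2.\qedhere\]
\end{proof}

\section{Severi inequality with a remainder term}\label{sec:severi}

\subsection{Pardini's covers}
Fix $L$ as in Theorem~\ref{thm:remainder}. In this section $n$ always denotes a positive integer invertible in $\sk$. Following \cite{Par}, form the cartesian square
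$$\xymatrix{X_n\ar[d]_{a_n}\ar[r]^{\nu_n}&X\ar[d]^{a}\\ A\ar[r]^{\mu_n}&A}$$
where $\mu_n$ is multiplication by $n$. Then $\nu_n$ is \'etale of degree $n^{2q}$ and
\begin{equation}\label{eq:split}
\nu_{n*}\sO_{X_n}=\bigoplus_{\eta\in\widehat A[n]}a^*\eta.
\end{equation}
For $0\ne\eta\in\widehat A$, the bundle $a^*\eta$ is numerically trivial but not trivial, so it has no sections. Hence the smooth surface $X_n$ is connected. Put $L_n:=a_n^*L$. Since $\mu_n^*L\equiv n^2L$, we have $n^2L_n\equiv\nu_n^*L_X$. Together with $K_{X_n}=\nu_n^*K_X$ and \eqref{eq:split}, this gives
\begin{equation}\label{eq:numbers}
\begin{aligned}
K_{X_n}^2&=n^{2q}K_X^2,&\qquad\chi(\sO_{X_n})&=n^{2q}\chi(\sO_X),\\
K_{X_n}\cdot L_n&=n^{2q-2}K_X\cdot L_X,&L_n^2&=n^{2q-4}L_X^2\ge4.
\end{aligned}
\end{equation}

\begin{lem}\label{lem:setup}
\begin{enumerate}
\item The system $|L_n|$ contains an integral curve.
\item The divisor $K_{X_n}-nL_n$ is nef for $n\gg0$.
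\end{enumerate}
\end{lem}

\begin{proof}
(1) By Lemma~\ref{lem:bertini} we need $\mathrm{d}a_n\ne0$, and as $\nu_n$ is \'etale it suffices to see that $\mathrm{d}a\ne0$. If $\mathrm{d}a=0$, then $\sk$ has characteristic $p>0$ and $a$ factors through the relative Frobenius $F_X:X\to X^{(p)}$. The Albanese morphism of $X^{(p)}$ is $a^{(p)}$, so $a=h\circ a^{(p)}\circ F_X=h\circ F_A\circ a$ for some $h:A^{(p)}\to A$. The universal property of $a$ gives $h\circ F_A=\mathrm{id}_A$, which is absurd since $\mathrm{d}F_A=0$.

(2) Since $A$ contains no rational curve, $a$ factors through $X_\can$. The canonical class of $X_\can$ is ample, so $K_X-\frac1nL_X$ is nef for $n\gg0$. Its pull-back to $X_n$ is numerically equivalent to $K_{X_n}-nL_n$.
\end{proof}

\subsection{The sections of $L_n^{\otimes n}$}
The next statement says that $L^{\otimes n}$ has as many sections on $X_n$ as on $A$.

\begin{prop}\label{prop:sections}
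For $n\gg0$ we have $h^0(X_n,L_n^{\otimes n})=n^q\,h^0(A,L)$.
\end{prop}

We use the following standard facts \cite[\S\S8, 13, 16]{Mum}. The bundle $L^{\otimes n}$ has no higher cohomology, and $h^0(L^{\otimes n})=n^qh^0(L)$. The map $\phi:A\to\widehat A$, $y\mapsto t_y^*L\otimes L^{-1}$, where $t_y$ is translation by $y$, is an isogeny of degree $h^0(L)^2$. If $s:A\times A\to A$ is the sum, the normalized Poincar\'e bundle $\sP$ on $A\times\widehat A$ satisfies, by the see-saw principle,
\begin{gather}
(1\times t_\eta)^*\sP\cong\sP\otimes p_1^*\eta\qquad(\eta\in\widehat A),\label{eq:P1}\\
(\mu_n\times1)^*\sP\cong\sP^{\otimes n},\qquad(1\times\phi)^*\sP\cong s^*L\otimes p_1^*L^{-1}\otimes p_2^*L^{-1}.\label{eq:P2}
\end{gather}
We also need a lemma which is \cite[Prop.~6.1]{BLNP}; the argument is modelled on \cite[\S13]{Mum}.

\begin{lem}\label{lem:top}
The sheaf $\sR:=R^2p_{2*}\bigl(p_1^*\omega_X\otimes(a\times1)^*\sP\bigr)$ on $\widehat A$ is the skyscraper sheaf $\sk(0)$ of length one.
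\end{lem}

\begin{proof}
A top direct image commutes with every base change. So the fibre of $\sR$ at $\eta$ is dual to $H^0(X,a^*\eta^{-1})$, which is $\sk$ for $\eta=0$ and zero otherwise. Hence $\sR\cong\sO_T$ for a finite subscheme $T\subset\widehat A$ supported at $0$.

Let $\sP_T$ be the restriction of $(a\times1)^*\sP$ to $X\times T$. By Serre duality for $X\times T\to T$, the isomorphism $\sR\to\sO_T=R^2p_{2*}(p_1^*\omega_X)$ is induced by a homomorphism $u:p_1^*\omega_X\otimes\sP_T\to p_1^*\omega_X$. On $X\times\{0\}$, $u$ is an endomorphism of $\omega_X$ which is non-zero on $H^2$, so it is a non-zero scalar. By Nakayama's lemma $u$ is an isomorphism, and $\sP_T$ is trivial. Thus $T$ lies in the kernel of the closed immersion $a^*:\widehat A\to\Pic_X$, and is a reduced point.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sections}]
On $X\times A$ consider the line bundles
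$$\sG:=p_1^*\omega_X\otimes(a\times\phi)^*\sP,\qquad\sN:=\sG\otimes p_2^*L^{\otimes n},$$
and let $\sN':=(\nu_n\times1)^*\sN$ on $X_n\times A$. We compute $h^2(\sN')$ in two ways.

By Lemma~\ref{lem:top} and flat base change, $R^2p_{2*}\sG=\phi^*\sk(0)$ has length $\deg\phi=h^0(L)^2$. The sheaves $R^jp_{2*}\sG$ do not depend on $n$. So for $n\gg0$, Serre vanishing and the Leray spectral sequence give
$$h^2(\sN)=h^0(A,R^2p_{2*}\sG\otimes L^{\otimes n})=h^0(L)^2.$$
Given $\eta\in\widehat A[n]$, choose $y\in A$ with $\phi(y)=\eta$. Then $t_y^*L^{\otimes n}\cong(L\otimes\eta)^{\otimes n}\cong L^{\otimes n}$, so $\sN\otimes p_1^*a^*\eta\cong(1\times t_y)^*\sN$ by \eqref{eq:P1}. In view of \eqref{eq:split},
$$h^2(\sN')=\sum_{\eta\in\widehat A[n]}h^2(\sN\otimes p_1^*a^*\eta)=n^{2q}\,h^0(L)^2.$$

On the other hand, $a\circ\nu_n=\mu_n\circ a_n$ and \eqref{eq:P2} show that
$$\sN'\cong p_1^*\bigl(\omega_{X_n}\otimes L_n^{\otimes(-n)}\bigr)\otimes\sigma^*L^{\otimes n},\qquad\text{where }\sigma(x,y):=a_n(x)+y.$$
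As $(p_1,\sigma)$ is an automorphism of $X_n\times A$, the K\"unneth formula and Serre duality yield
$$h^2(\sN')=h^0(X_n,L_n^{\otimes n})\cdot n^q\,h^0(L).$$
Comparing the two values proves the proposition.
\end{proof}

\subsection{The remainder term}

\begin{proof}[Proof of Theorem~\ref{thm:remainder}]
Let $n\gg0$ and write $K=K_{X_n}$. By Lemma~\ref{lem:setup} there is an integral curve $C\in|L_n|$, and $D:=K-nC$ is nef. We have $C^2\ge4$ and $D\cdot C\le K\cdot C$, so Theorem~\ref{thm:clifford} applies to $D$. By Riemann--Roch and Serre duality,
$$\chi(\sO_{X_n})-\tfrac n2\,C\cdot D=\chi(D)\le h^0(D)+h^0(nC).$$
Theorem~\ref{thm:clifford} and Proposition~\ref{prop:sections} now give
\begin{align*}
4\chi(\sO_{X_n})&\le(D+C)^2+2n\,C\cdot D+4n^qh^0(L)\\
&=K^2+2K\cdot C-(n^2+2n-1)C^2+4n^qh^0(L)\\
&\le K^2+2K\cdot C-n^2C^2+4n^qh^0(L).
\end{align*}
Substituting \eqref{eq:numbers} and dividing by $n^{2q-2}$, we obtain \eqref{eq:remainder}.
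\end{proof}

\begin{cor}\label{cor:degree}
We have $K_X^2\ge4\chi(\sO_X)$. If equality holds, then $q=2$ and $\deg a=2$.
\end{cor}

\begin{proof}
Since $q\ge2$, the right hand side of \eqref{eq:remainder} is bounded as $n\to\infty$, and the first claim follows. Suppose that equality holds. If $q\ge3$, let $n\to\infty$ in \eqref{eq:remainder}. If $q=2$, use $L_X^2=\deg a\cdot L^2$ and $h^0(L)=L^2/2$. We get
$$2K_X\cdot L_X\ \ge\ \begin{cases}L_X^2&\text{if }q\ge3,\\ (\deg a-2)\,L^2&\text{if }q=2.\end{cases}$$
The same holds with $L^{\otimes m}$ in place of $L$, for every $m\ge1$. The left hand side is linear in $m$ and the right hand side is quadratic, so $q=2$ and $\deg a\le2$. Finally, $a$ is not birational because $X$ is of general type.
\end{proof}

\section{Double covers of an Abelian surface}\label{sec:double}

\subsection{Flat double covers}
The following formulas are well known (cf.\ \cite[Ch.~0, \S1]{CD}).

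\begin{lem}\label{lem:flat}
Let $\pi:Y\to B$ be a flat double cover of an Abelian surface. Then $\omega_Y\cong\pi^*M$ for a line bundle $M$ on $B$, and $K_Y^2=2M^2=4\chi(\sO_Y)$.
\end{lem}

\begin{proof}
The algebra $\pi_*\sO_Y$ has local bases of the form $1,z$, so $\pi_*\sO_Y/\sO_B$ is a line bundle. Call it $M^{-1}$, and let $\tau:\pi_*\sO_Y\to M^{-1}$ be the projection. The pairing $(u,v)\mapsto\tau(uv)$ has local matrix $\left(\begin{smallmatrix}0&1\\1&*\end{smallmatrix}\right)$, so it is perfect. It therefore gives an isomorphism of $\pi_*\sO_Y$-modules
$$\pi_*\sO_Y\otimes M\cong\mathcal{H}om(\pi_*\sO_Y,\sO_B)=\pi_*\omega_Y.$$
Thus $\omega_Y\cong\pi^*M$ and $K_Y^2=2M^2$. Also $\chi(\sO_Y)=\chi(\sO_B)+\chi(M^{-1})=M^2/2$.
\end{proof}

\subsection{The canonical model}
Suppose that $q=2$ and $\deg a=2$, and let
$$X\xrightarrow{\ f\ }Y\xrightarrow{\ \pi\ }A$$
be the Stein factorization of $a$. The surface $Y$ is normal, hence Cohen--Macaulay, and $A$ is smooth. So $\pi$ is a flat double cover, and Lemma~\ref{lem:flat} applies to it.

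\begin{prop}\label{prop:gap}
Either $Y\cong X_\can$, or $K_X^2\ge4\chi(\sO_X)+2$.
\end{prop}

\begin{proof}
The morphism $f$ is an isomorphism away from finitely many points of the normal surface $Y$. Hence, for $m\ge0$, the torsion free sheaf $f_*\omega_X^{\otimes m}$ is a subsheaf of finite colength of the line bundle $\omega_Y^{\otimes m}$. In particular $\omega_Y=\pi^*M$ is big, and so is $M$. On an Abelian variety a big line bundle is ample, because effective divisors are nef. Thus $\omega_Y$ is ample.

Write $f_*\omega_X=\sJ\omega_Y$ with $\sJ\subseteq\sO_Y$ an ideal, and put
$$\sI:=\sO_A\cap\pi_*\sJ,\qquad\ell:=\length(\sO_A/\sI)\le\length(\sO_Y/\sJ).$$
A product of $m$ local sections of $f_*\omega_X$ is a section of $f_*\omega_X^{\otimes m}$, so
\begin{equation}\label{eq:sandwich}
\sI^m\,\omega_Y^{\otimes m}\ \subseteq\ f_*\omega_X^{\otimes m}\ \subseteq\ \omega_Y^{\otimes m}.
\end{equation}
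If $\ell=0$, the canonical ring of $X$ is therefore the section ring of the ample bundle $\omega_Y$, and $Y\cong X_\can$.

Suppose $\ell\ge1$. Since $R^1f_*\omega_X$ has finite support, Serre duality and the Leray spectral sequence give
\begin{equation}\label{eq:chi}
\chi(\sO_X)=\chi(\omega_X)\le\chi(f_*\omega_X)\le\chi(\omega_Y)-\ell=\chi(\sO_Y)-\ell.
\end{equation}
As $\pi_*\omega_Y^{\otimes m}$ is locally free of rank $2$, the colength of $\sI^m\omega_Y^{\otimes m}$ in $\omega_Y^{\otimes m}$ is $2\length(\sO_A/\sI^m)$. By Lemma~\ref{lem:lech}, applied at each point of the support of $\sO_A/\sI$, this is at most $(2\ell-1)m^2+O(m)$. So \eqref{eq:sandwich} yields
$$h^0(X,\omega_X^{\otimes m})\ge h^0(Y,\omega_Y^{\otimes m})-(2\ell-1)m^2+O(m).$$
Both $\omega_X$ and $\omega_Y$ are nef, so the two dimensions are $\frac12K_X^2m^2+O(m)$ and $\frac12K_Y^2m^2+O(m)$. Comparing leading terms, and using Lemma~\ref{lem:flat} and \eqref{eq:chi}, we obtain
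\[K_X^2\ge K_Y^2-4\ell+2=4\bigl(\chi(\sO_Y)-\ell\bigr)+2\ge4\chi(\sO_X)+2.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $X$ lies on the Severi line, then $q=2$ and $\deg a=2$ by Corollary~\ref{cor:degree}. By Proposition~\ref{prop:gap}, $X_\can$ is the flat double cover $Y$ of the Abelian surface $A$. Conversely, if $X_\can$ is a flat double cover of an Abelian surface, then Lemma~\ref{lem:flat} gives $K_X^2=K_{X_\can}^2=4\chi(\sO_{X_\can})=4\chi(\sO_X)$.
\end{proof}

\end{document}
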